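\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Regular elements and almost-regular matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An element $e$ of a non-regular matroid $M$ is regular if both $M\backslash e$ and $M/e$ are regular, and $M$ is almost-regular if at least one of these minors is regular for every $e$. Seymour asked for all $3$-connected matroids with a regular element, and Oxley asked for all almost-regular matroids. Kingan and Lemos obtained partial answers to both questions. We solve both problems. Apart from $U_{2,4}$, the $3$-connected matroids with a regular element come from graphs in the projective plane and from one $11$-element matroid, by dualizing and by taking sums with regular matroids. The key step shows that a binary matroid with a regular element has a double cover that is regular. The $3$-connected binary almost-regular matroids form three explicit families, the largest of which is indexed by words in eight letters; the non-binary ones are relaxations of binary matroids of the same form, or are uniform. It follows that binary almost-regular matroids have branch-width at most four. We also obtain a closed formula for the minimally non-totally unimodular matrices.
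\end{abstract}

\section{\bf Introduction}

Our notation is that of Oxley [13]. The connectivity function of a matroid $M$ is $\lambda_M(X)=r(X)+r(E(M)-X)-r(M)$. A {\it cycle} of a binary matroid is a disjoint union of circuits, and a {\it cocycle} is a cycle of the dual. A {\it Fano minor} is a minor isomorphic to $F_7$ or $F_7^*$. By Tutte's theorem, a binary matroid is regular exactly when it has no Fano minor. A {\it line} of a matrix is a row or a column, and $J$ denotes an all-ones matrix.

Let $M_1$ and $M_2$ be binary matroids whose ground sets meet in $T$, where $T$ is empty, or a single element that is a loop in neither, or a triangle of both. Their {\it sum} is the binary matroid on $E(M_1)\triangle E(M_2)$ whose cycles are the sets $C_1\triangle C_2$, where $C_i$ is a cycle of $M_i$ and $C_1\cap T=C_2\cap T$. These are the usual $1$-, $2$- and $3$-sums without restrictions on size. A sum of regular matroids is regular [13].

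Let $M$ be non-regular. An element $e$ is {\it regular} if $M\backslash e$ and $M/e$ are both regular. We call $M$ {\it almost-regular} if $E(M)$ has a partition $(D,C)$ such that $M\backslash d$ is regular for all $d\in D$ and $M/c$ is regular for all $c\in C$. Such a partition is a {\it labelling}. Seymour asked for all $3$-connected matroids with a regular element (Problem 14.8.8 in the first edition of [13]; see [9]). Oxley asked for all almost-regular matroids, and the case with no regular element is Problem 15.9.8 of [13]. An almost-regular matroid is connected, and is $3$-connected up to series and parallel classes [6, 8]. Adding an element in parallel to $f$ preserves almost-regularity exactly when $M/f$ is regular, and dually. So the second problem also reduces to $3$-connected matroids.

In 1976 Bixby proved that every element of a connected non-regular binary matroid belongs to a Fano minor [1]. In 1980 Seymour proved his decomposition theorem [14], which we use in the following form.

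\bigskip
\noindent{\bf Theorem 1.1.} {\it A $3$-connected regular matroid is graphic, cographic, or isomorphic to $R_{10}$, or has a $3$-separation with at least six elements on each side.} $\qed$
\bigskip

In 1990 Oxley treated the analogue of the second problem for binary matroids [12].

\bigskip
\noindent{\bf Theorem 1.2.} {\it Suppose $M$ is $3$-connected and non-binary, and $M\backslash e$ or $M/e$ is binary for every $e$. Then $M$ is isomorphic to $U_{2,n}$ or $U_{n-2,n}$, or $M$ has rank and corank at least three and is obtained from a binary matroid by relaxing a circuit-hyperplane.} $\qed$
\bigskip

In 1992 Truemper gave a recursive construction for the binary almost-regular matroids that satisfy a parity condition [17], [18, Section 12.4]. He reserves the name almost regular for these.

\bigskip
\noindent{\bf Theorem 1.3.} {\it Consider the binary almost-regular matroids with a labelling in which $D$ is a non-empty cycle and $C$ is a non-empty cocycle. Each of them can be built from one of two members of this class, namely $F_7$ and an $11$-element matroid with an $R_{10}$-minor, by the following operations: parallel extension within $C$; series extension within $D$; and $\Delta$-$Y$ or $Y$-$\Delta$ exchange between a triangle with exactly two elements in $C$ and a triad with exactly two elements in $D$.} $\qed$
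\bigskip

In 2002 Kingan and Lemos determined the almost-regular matroids that have a regular element, and the binary ones with no minor isomorphic to a certain matroid $E_5$ [8]. They later used their Strong Splitter Theorem to handle those with an $E_5$-minor and no $E_4$-minor [10]. They also determined the matroids with at least two regular elements [9]. With the aid of a computer, Chun, Chun, Clark, Mayhew, Whittle and van Zwam determined the binary almost-regular matroids that contain one of two particular minors, $N_{11}$ and $N_{12}$ [5, 6]. The report [5] also announces a structure theorem for the whole binary class, by Chun, Mayhew, Whittle and van Zwam, which to our knowledge has not appeared.

Our answer to Seymour's problem uses signed graphs. Let $G$ be a graph and $\Sigma\subseteq E(G)$. A cycle $Z$ of $G$ is {\it odd} or {\it even} according to the parity of $|Z\cap\Sigma|$. Let $L(G,\Sigma)$ be the binary matroid on $E(G)\cup e$ whose cycles are the even cycles and the sets $Z\cup e$ with $Z$ an odd cycle. We call $e$ its {\it extra element}. The signed graph is {\it projective-planar} if $G$ embeds in the projective plane so that the odd circuits are exactly the non-contractible ones. We write $-K_5$ for $(K_5,E(K_5))$. The next result goes back to Lov\'asz, and a proof was published by Slilaty in 2007 [15].

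\bigskip
\noindent{\bf Theorem 1.4.} {\it Suppose a connected signed graph has no two vertex-disjoint odd circuits, and no vertex meets all its odd circuits. Then it is obtained from a projective-planar signed graph or from $-K_5$ by $1$-, $2$- and $3$-sums with signed graphs that have no odd circuit.} $\qed$
\bigskip

Our first result, the Regular Element Theorem, solves Seymour's problem.

\bigskip
\noindent{\bf Theorem 1.5.} {\it Suppose $M$ is a non-regular matroid that is binary or $3$-connected, and $e\in E(M)$. Then $e$ is a regular element if and only if
\begin{enumerate}
\item[(i)] $M\cong U_{2,4}$; or
\item[(ii)] $M$ is obtained from a matroid $L(G,\Sigma)$ with extra element $e$, where $(G,\Sigma)$ is projective-planar or is $-K_5$, by a sequence of steps, each of which takes the dual or takes a sum with a regular matroid not containing $e$.
\end{enumerate}}
\bigskip

To state the second result, let $S$ be a $\{0,1\}$-matrix with non-empty row set $D$ and non-empty column set $C$. Take the binary vector space generated by $D$ and one more symbol $o$, subject to the single relation $\sum_{d\in D}d=0$. Let $M(S)$ be the matroid on $D\cup C$ in which each $d$ represents itself and each $c$ is represented by $o+\sum_d S_{dc}\,d$. Then $D$ is a circuit-hyperplane of $M(S)$, and every binary matroid with a circuit-hyperplane arises in this way.

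We identify a row with the set of columns in which it has a one. A {\it chain matrix} is one whose rows are nested. Given a word $w_1\cdots w_n$ with letters in $\mathbb Z_8$, index the rows by the positions of the even letters and the columns by the positions of the odd letters, and put
\[
S_{ij}=1\quad\text{if and only if}\quad j<i\ \text{ and }\ w_i-w_j=\pm1 .
\]
We call such a matrix {\it octagonal}. One may picture a rectangle that shrinks by moving one side at a time. An even letter moves a side inward across a new straight line, an odd letter marks a point at a corner, and $S$ records which points lie outside which lines. Finally, $\oplus$ denotes the block-diagonal sum of matrices, and
\[
B=\left[\begin{array}{cccc}1&1&0&0\\0&1&1&0\\0&0&1&1\\1&0&0&1\end{array}\right].
\]
Our second result, the Almost-Regular Theorem, solves Oxley's problem.

\bigskip
\noindent{\bf Theorem 1.6.} {\it A $3$-connected non-regular matroid is almost-regular if and only if it is isomorphic to one of the following, where $\Gamma,\Gamma_1,\Gamma_2,\Gamma_3$ are chain matrices:
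\begin{enumerate}
\item[(i)] $M(S)$, where $S$ is octagonal;
\item[(ii)] $M(\Gamma\oplus B)$;
\item[(iii)] the binary matroid represented by $[\,I\mid J-(\Gamma_1\oplus\Gamma_2\oplus\Gamma_3)\,]$;
\item[(iv)] the matroid obtained by relaxing $D$ in a matroid of the form (i) or (ii);
\item[(v)] $U_{2,n}$ or $U_{n-2,n}$.
\end{enumerate}}
\bigskip

Families (ii) and (iii) appear, in other descriptions, in [5, 6, 8, 17]. What is new is the closed form (i) and the completeness of the list. We prove Theorem 1.5 in Section 2 and Theorem 1.6 in Section 3. The two proofs are independent, and neither uses a computer. In Section 4 we pick out the members with no regular element and give two further applications.

\section{\bf Proof of the Regular Element Theorem}

A graph in the projective plane is doubly covered by a planar graph. The flows on the cover split into a symmetric and an antisymmetric part, and these represent $L/e$ and $L\backslash e$, where $L=L(G,\Sigma)$. This is the covering construction for signed graphs [19]. We reverse it, and build a cover from $M/e$ and $M\backslash e$ when no graph is given.

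The {\it flow space} $Z(N)$ of a regular matroid $N$ is the real null space of a totally unimodular representation of $N$. It is unique up to {\it reorienting}, that is, negating coordinates. Its integer vectors reduce modulo $2$ to exactly the cycles of $N$. The row space of a real matrix of full row rank is a flow space if and only if the non-zero maximal minors of the matrix all have the same absolute value.

Suppose $M$ is binary, $e$ is neither a loop nor a coloop, and $Q=M/e$ and $R=M\backslash e$ are regular. Let $E=E(M)-e$, let $E'=\{f':f\in E\}$ be a disjoint copy of $E$, and let $\tau$ interchange each $f$ with $f'$. Define
\[
W=\{(u+v,\;u-v): u\in Z(Q),\ v\in Z(R)\}\subseteq\mathbb R^{E\cup E'} .
\]
The {\it double cover} $\widetilde M$ is the matroid whose circuits are the minimal non-empty supports of vectors in $W$. Clearly $\tau$ is an automorphism of $\widetilde M$. Reorienting $Q$ or $R$ at $f$ interchanges the coordinates $f$ and $f'$, up to sign. Taking orthogonal complements shows that the double cover of $M^*$ is $(\widetilde M)^*$. The key lemma is the following.

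\bigskip
\noindent{\bf Lemma 2.1.} {\it The matroid $\widetilde M$ is regular, and $W$ is its flow space.}
\bigskip

\noindent{\bf Proof.} Let $n=|E|$ and $k=\dim Z(Q)$, so that $\dim Z(R)=k-1$. Let the rows of $U$ and $V$ be bases of the lattices of integer vectors in $Z(Q)$ and $Z(R)$. The rows of
\[
A=\left[\begin{array}{rr}U&U\\V&-V\end{array}\right]
\]
form a basis of $W$. We show by induction on $n$ that every maximal minor of $A$ is $0$ or $\pm2^{k-1}$.

Every cycle of $R$ is a cycle of $Q$. So each row of $V$ is congruent modulo $2$ to an integer combination of rows of $U$, and every maximal minor of $A$ is divisible by $2^{k-1}$. Choose a cobasis $I$ of $R$ and an element $f$ such that $I\cup f$ is a cobasis of $Q$. The minor on $I\cup I'\cup f$ equals $\pm2^{k-1}$.

If $M$ is regular, orient $Q$ and $R$ as minors of $M$. Then $W$ consists of the pairs $(x,y)$ such that $(x,t)$ and $(y,t)$ lie in $Z(M)$ for some $t$. This is a flow space of the sum of two copies of $M$ along $e$. So the non-zero maximal minors have equal absolute values, and we are done. We may therefore assume that $M$ is non-regular, and so $n\ge6$.

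Let $K$ be a set of columns of $A$ with a non-zero maximal minor. Suppose $f,f'\in K$. Then column $f$ is non-zero in both $U$ and $V$, and by pivoting we may make it a unit vector in both. The minor is now $\pm2$ times a maximal minor of the corresponding matrix for $M\backslash f$, whose parameter is $k-1$. Suppose instead that $f,f'\notin K$. Then $U$ and $V$ keep their ranks when column $f$ is removed, and the minor is a maximal minor of the matrix for $M/f$, whose parameter is $k$. In both cases the dimensions of the two flow spaces still differ by one, so $e$ is neither a loop nor a coloop, and induction applies.

It remains to consider a set $K$ that contains exactly one of $f$ and $f'$ for each $f$. Then $n=2k-1$, and after reorienting we have $K=E$. Let the minor be $\pm2^{k-1}q$, where $q$ is a positive integer. Since it is non-zero, $\mathbb R^E=Z(Q)\oplus Z(R)$. Let $P$ be the matrix that acts on row vectors as $1$ on $Z(Q)$ and as $-1$ on $Z(R)$. Then $A$ is row-equivalent to $[\,I\mid P\,]$. Hence every minor of $P$ is an integer multiple of $1/q$. By the previous paragraph, every off-diagonal entry of $P$ is $0$ or $\pm1/q$. Thus $H=qP$ is an integer matrix with off-diagonal entries in $\{0,\pm1\}$, all its $2\times2$ minors are divisible by $q$, and
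\[
H^2=q^2I,\qquad \operatorname{tr}H=q .
\]

Every line of $H$ has a non-zero off-diagonal entry. Indeed, if row $f$ has none, then $f$ is a loop of $Q$ or $R$, and if column $f$ has none, then $f$ is a coloop of $Q$ or $R$. As $M$ is non-regular, $f$ is not in series or in parallel with $e$. So $f$ would be a loop of both $Q$ and $R$, or a coloop of both, contrary to $\mathbb R^E=Z(Q)\oplus Z(R)$.

Suppose a prime $p$ divides $q$. Modulo $p$, the matrix $H$ has rank one and no zero line, so it has no zero entry. If $p=2$, then $\operatorname{tr}H$ is a sum of $2k-1$ odd numbers, which is impossible because $q$ is even. So $p$ is odd. The off-diagonal entries of $H$ are all $\pm1$, so $H\equiv ab^T\pmod p$ for some vectors $a,b\in\{\pm1\}^E$. Off the diagonal this congruence is an equality. Write $H=ab^T+\operatorname{diag}(\delta_f)$. The off-diagonal entries of $H^2$ give $b^Ta+\delta_f+\delta_g=0$ whenever $f\ne g$, so all the $\delta_f$ are equal. Then $P$ has an eigenspace of dimension at least $n-1$. Hence $k\ge 2k-2$ and $n\le3$, a contradiction. Therefore $q=1$. $\qed$
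\bigskip

We next recall some facts about separations. Let $N$ be a binary matroid, represented in a projective geometry, and let $(X,Y)$ be a partition of $E(N)$. The {\it part} $N[Y]$ consists of $Y$ together with a new element at each point common to the spans of $X$ and $Y$. Let $\mathcal C_Y(N)$ be the space of cycles contained in $Y$, and let $\mathcal C^Y(N)$ be the space of intersections of cycles with $Y$. These two spaces determine $N[Y]$, and their dimensions differ by $\lambda_N(Y)$. For regular $N$, the same formula for $\lambda_N(Y)$ holds with flows in place of cycles.

If $\lambda_N(Y)\le2$, then $N$ is the sum of $N[X]$ and $N[Y]$. Moreover, up to the names of the new elements, $N[Y]$ is a minor of $N$ obtained by removing only elements of $X$, in each of the following cases [13, Sections 7.1 and 9.3], [14]:
\begin{enumerate}
\item[(a)] $\lambda_N(Y)\le 1$;
\item[(b)] $N$ is $3$-connected, $\lambda_N(Y)=2$, and $|X|,|Y|\ge4$.
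\end{enumerate}
If $N$ is connected and $\lambda_N(Y)=1$, any element of $X$ can be kept as the new element.

\bigskip
\noindent{\bf Lemma 2.2.} {\it Suppose $M$ is $3$-connected, binary and non-regular, and $e$ is a regular element. Then $\widetilde M$ is $3$-connected. Moreover, either
\begin{enumerate}
\item[(i)] $\widetilde M$ is graphic or cographic; or
\item[(ii)] $M$ is the sum of a regular matroid not containing $e$ and a non-regular matroid that is smaller than $M$ and has $e$ as a regular element.
\end{enumerate}}
\bigskip

\noindent{\bf Proof.} Write $\widetilde\lambda$ for the connectivity function of $\widetilde M$. For $Y\subseteq E$, the definition of $W$ gives
\[
\widetilde\lambda(Y\cup Y')=\lambda_Q(Y)+\lambda_R(Y)=\lambda_M(Y)+\lambda_M(Y\cup e)-1 .
\]
As $M$ is $3$-connected and $n=|E|\ge6$, it follows that
\begin{equation}
\widetilde\lambda(Y\cup Y')\ge2\ \text{ if } 0<|Y|<n,\qquad \widetilde\lambda(Y\cup Y')\ge3\ \text{ if } 1<|Y|<n-1 .
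\end{equation}

Now consider a set that is disjoint from its image under $\tau$. After reorienting, it is a subset $Y$ of $E$. If $(x,0)\in W$, then $x\in Z(R)$, and if $u\in Z(Q)$, then $(u,u)\in W$. Reducing integer vectors modulo $2$, and using Lemma 2.1, we get
\[
\mathcal C_Y(\widetilde M)\subseteq\mathcal C_Y(R)=\mathcal C_Y(M)\subseteq\mathcal C^Y(M)=\mathcal C^Y(Q)\subseteq\mathcal C^Y(\widetilde M).
\]
Therefore
\begin{equation}
\lambda_M(Y)\le\widetilde\lambda(Y),\quad\text{and equality implies}\quad M[Y]\cong\widetilde M[Y].
\end{equation}
The number $\widetilde\lambda(E)=\dim(Z(Q)+Z(R))-\dim(Z(Q)\cap Z(R))$ is odd. If it were $1$, then by (2) and (a), the matroid $M\cong M[E]$ would be a minor of the regular matroid $\widetilde M$. So, for every choice of orientations,
\begin{equation}
\widetilde\lambda(E)\ge3 .
\end{equation}

Let $K$ be a non-empty proper subset of $E\cup E'$. Put $K_1=K\cap\tau K$, and let $K_0$ be the complement of $K\cup\tau K$. Both sets are invariant under $\tau$, and complementing $K$ interchanges them. By submodularity,
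\begin{equation}
\widetilde\lambda(K_0)+\widetilde\lambda(K_1)\le2\widetilde\lambda(K)\qquad\text{and}\qquad\widetilde\lambda(K-\tau K)\le\widetilde\lambda(K).
\end{equation}
Suppose $\widetilde\lambda(K)\le1$. By (1) and (4), we may assume that $K_1=\emptyset$, and then by (3) that $K$ is a proper subset of $E$. By (2), $\widetilde\lambda(K)\ge\min\{2,|K|\}$. So $|K|=\widetilde\lambda(K)=1$. This shows that $\widetilde M$ is $3$-connected.

Suppose (i) fails. As $\widetilde M$ has at least $12$ elements, Theorem 1.1 gives a set $K$ with $\widetilde\lambda(K)=2$ such that $K$ and its complement each have at least six elements. If one of $K_0$ and $K_1$ is empty, we may assume that it is $K_1$. Otherwise (1) and (4) give $|K_1|=2$. In either case $Y=K-\tau K$ has at least four elements, and $\widetilde\lambda(Y)\le2$. By (3), we may take $Y$ to be a proper subset of $E$. Then $\lambda_M(Y)\ge2$, so equality holds in (2). By (b), $M[Y]\cong\widetilde M[Y]$ is regular.

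Let $X=E(M)-Y$. Since $M$ is the sum of its two parts, $M[X]$ is non-regular. It has $|X|+3$ elements, so $|X|\ge4$, and it is smaller than $M$. By (b), it is a minor of $M$ that retains $e$. So $e$ is a regular element of $M[X]$, and (ii) holds. $\qed$

\bigskip
\noindent{\bf Lemma 2.3.} {\it If $\widetilde M$ is $3$-connected and graphic, with at least $12$ elements, then $M=L(G,\Sigma)$ with extra element $e$, for a connected signed graph with no two vertex-disjoint odd circuits.}
\bigskip

\noindent{\bf Proof.} By Lemma 2.1, $W$ is the space of flows of an orientation of a simple $3$-connected graph $\widetilde G$. By Whitney's theorem, $\tau$ is induced by an involution of $\widetilde G$. This involution acts on $W$ by the coordinate interchange $\tau$, followed by a change of signs. The change of signs preserves $W$, so it is constant because $\widetilde M$ is connected. After reversing all edges of $E'$ if necessary, we may therefore assume that $\tau$ preserves the orientation. The symmetric flows $(x,x)$ and the antisymmetric flows $(x,-x)$ then give $Z(Q)$ and $Z(R)$, in some order.

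Let $G$ be the quotient of $\widetilde G$ by $\tau$, and suppose $\tau$ fixes $\varphi$ vertices. The symmetric flows are the flows of $G$, and they have dimension $n-|V(G)|+1$. As $\widetilde G$ has $2|V(G)|-\varphi$ vertices, the antisymmetric flows have dimension $n-|V(G)|+\varphi$. Hence either $\varphi=0$ and $Q=M(G)$, or $\varphi=2$ and $R=M(G)$.

Choose one vertex from each orbit of size two. Let $\Sigma$ consist of the edges of $G$ whose lifts join a chosen vertex to an unchosen one. Consider a circuit of $G$ that avoids the fixed vertices. If it is even, it lifts to two disjoint circuits, so it supports a non-zero antisymmetric flow. If it is odd, it lifts to a single circuit, on which every flow is symmetric. So a vertex-disjoint union of such odd circuits supports no non-zero antisymmetric flow.

Suppose $\varphi=2$. Deleting the two fixed vertices leaves $\widetilde G$ connected, so $G$ has an odd circuit that avoids them. This set is dependent in $R=M\backslash e$ and independent in $Q=M/e$, which is impossible. So $\varphi=0$ and $Q=M(G)$. A circuit of $G$ is dependent in $R$ exactly when it is even, and hence $M=L(G,\Sigma)$. The union of two vertex-disjoint odd circuits would be a cycle of $R$ that supports no non-zero flow of $R$. So there is no such pair. $\qed$
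\bigskip

\noindent{\bf Proof of Theorem 1.5.} Every element of $U_{2,4}$ is regular. Suppose (ii) holds, and let $L=L(G,\Sigma)$. Then $L/e=M(G)$. The signed graph has no two vertex-disjoint odd circuits. So the circuits of $L\backslash e$ are the even circuits and the unions of two odd circuits with exactly one common vertex. These are also the circuits of the real signed incidence matrix [19]. Thus $L\backslash e$ is binary and real-representable, and hence regular.

Every matroid in the construction is non-regular, since the last one is. Dualizing keeps $e$ regular. Consider a sum of $M_1$ and a regular matroid $M_2$ along $T$, where $e\notin T$ is a regular element of $M_1$. Then $e$ is not a loop and is in no parallel pair, so $T$ does not span $e$. Deleting or contracting $e$ therefore gives the sum of $M_2$ with $M_1\backslash e$ or with $M_1/e$. Both are regular.

Conversely, let $e$ be a regular element. By the Splitter Theorem [14], a $3$-connected non-binary matroid other than $U_{2,4}$ has a minor isomorphic to $U_{2,5}$, $U_{3,5}$, or the rank-$3$ whirl. In these three matroids every element is avoided by some $U_{2,4}$-minor. So we may assume that $M$ is binary, and we use induction on $|E(M)|$.

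If $M$ is not $3$-connected, take a $1$-separation $(X,Y)$ if there is one, and a $2$-separation otherwise, with $e\in X$. By (a) and the remark after it, $M[Y]$ is a minor of $M$ that avoids $e$, so it is regular. Then $M[X]$ is a non-regular proper minor with regular element $e$, and induction applies. Induction also applies if Lemma 2.2(ii) holds.

So we may assume, by duality, that $\widetilde M$ is $3$-connected and graphic. Let $(G,\Sigma)$ be given by Lemma 2.3. If a vertex met every odd circuit, we could change $\Sigma$ by a cut so that all its edges meet that vertex. Splitting the vertex and joining its two halves by $e$ would then show that $M$ is graphic. Hence Theorem 1.4 applies. Each sum in that theorem corresponds to a sum with a graphic matroid not containing $e$, so (ii) holds. $\qed$

\section{\bf Proof of the Almost-Regular Theorem}

In the first three lemmas, $M$ is a binary almost-regular matroid with a labelling $(D,C)$. If $N=M/X\backslash Y$ is a Fano minor, then $X=D-E(N)$ and $Y=C-E(N)$. Moreover, $X$ is independent, since otherwise one of its elements could be deleted instead of contracted. Dually, $Y$ is coindependent. Writing $D_N=D\cap E(N)$, we get
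\begin{equation}
|D|-r_M(D)=|D_N|-r_N(D_N)\qquad\text{and}\qquad r(M)-r_M(D)=r(N)-r_N(D_N).
\end{equation}
An element is regular exactly when it belongs to every Fano minor.

When $N\cong F_7^*$, we represent $M/X$ in $PG(3,2)$. There is a unique point $m$ that extends $N$ to $AG(3,2)$, and it is the sum of each triad of $N$. The other seven points outside $N$ are the points $a+m$ with $a\in E(N)$.

\bigskip
\noindent{\bf Lemma 3.1.} {\it Suppose $N=M/X\backslash Y\cong F_7^*$. Then
\begin{enumerate}
\item[(i)] each $x\in X$ is in series, in $M\backslash Y$, with an element of $D_N$; and
\item[(ii)] each $y\in Y$ is, in $M/X$, parallel to an element of $C\cap E(N)$ or represented by $a+m$ for some $a\in D_N$.
\end{enumerate}}
\bigskip

\noindent{\bf Proof.} The dual of $M\backslash Y$ has rank three and contains $F_7$. So $x$ is a coloop of $M\backslash Y$, or is in series with some $f\in E(N)$. In the first case $M\backslash x$ is non-regular, a contradiction. In the second case $M/f$ is non-regular, so $f\in D$.

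If $y$ is a loop of $M/X$ or is represented by $m$, then $M/y$ has a Fano minor, a contradiction. If $y$ is parallel to $f\in E(N)$, then $M\backslash f$ is non-regular, so $f\in C$. If $y=a+m$, then contracting $a$ from $E(N)\cup y$ gives $F_7$, so $a\in D$. $\qed$

\bigskip
\noindent{\bf Lemma 3.2.} {\it Suppose $D$ does not span $M$.
\begin{enumerate}
\item[(i)] If $D$ is dependent, then it is a circuit-hyperplane.
\item[(ii)] If $D$ is independent and $M$ is $3$-connected, then $C$ contains a regular element.
\end{enumerate}}
\bigskip

\noindent{\bf Proof.} In $F_7$ and $F_7^*$, a dependent non-spanning set is a circuit-hyperplane. So in case (i), by (5), $D$ contains a unique circuit, and this circuit contains $D_N$ for every Fano minor $N$. By Bixby's theorem, it equals $D$. Dually, $C$ is a cocircuit.

Now consider (ii). Unless $M\cong F_7$, it has an $F_7^*$-minor $N=M/X\backslash Y$ [14]. If $|E(M)|\le8$, then by Lemma 3.1, $M$ is $F_7$, $F_7^*$, or the matroid $S_8$ obtained by adding one point $a+m$. In these matroids at most two elements are not regular, while $|C|\ge4$. So assume $|E(M)|\ge9$. By (5), $|D_N|$ is at most three and is the same for all $F_7^*$-minors. It is one less for $F_7$-minors. If $D_N=\emptyset$, then Lemma 3.1 gives $M=N$, a contradiction.

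Suppose $D_N=\{x\}$. Take a triad $\{x,u,v\}$ of $N$, and let $K$ be the union of the parallel classes of $u$ and $v$ in $M/D$. Since $x+m=u+v$, Lemma 3.1(ii) shows that $K\cup x$ is a cocycle of $M$. By Lemma 3.1(i), any $x'\in X$ can replace $x$ in $N$. Then $K\cup x'$ is a cocycle, and so is $\{x,x'\}$, contrary to $3$-connectivity. So $X=\emptyset$ and $|Y|\le1$, a contradiction.

Suppose $D_N=\{x,y\}$. Then $N$ has a triad $\{x,y,p\}$ and circuits $\{x,y,s,s'\}$ and $\{x,y,t,t'\}$. By Lemma 3.1(ii), $M/D$ has no loops and has three parallel classes. In $M/X$, their elements lie at points of
\[
\{p,\ p+x,\ p+y\},\qquad\{s,s'\},\qquad\{t,t'\},
\]
respectively. By Lemma 3.1(i), $D\cup\{s,s'\}$ is a cycle of $M$. This remains true when $s$ or $s'$ is replaced by an element parallel to it in $M/X$. As $M$ is simple, the second class is exactly $\{s,s'\}$. Likewise the third is $\{t,t'\}$. The first class is not a pair that forms a cycle with $D$, because it contains $p$ and has no element at $p+x+y$. This property distinguishes the first class without reference to $N$. So every $F_7^*$-minor contains $s$. An $F_7$-minor has one element of $D$ and two elements from each class, so it contains $s$ too. Thus $s$ is regular.

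Suppose $D_N=\{d_1,d_2,d_3\}$ is a triad of $N$. By Lemma 3.1(ii), every element of $Y$ is, in $M/X$, parallel to an element of $C\cap E(N)$ or equal to some $d_i+d_j$. So $D_N$ is a cocycle of $M$. As before, an element of $X$ could replace some $d_i$ and would give a series pair of $M$. So $X=\emptyset$. As $|E(M)|\ge9$, we may assume that $d_2+d_3$ and $d_1+d_3$ are both in $Y$. Then $M/d_1$ contains $F_7$ and has an element parallel to $d_3$. So $M\backslash d_3$ is non-regular, a contradiction.

In the remaining case, every Fano minor $N$, of either kind, has an element $z_N\in C$ such that $D_N\cup z_N$ is a circuit of $N$. Let $z\in{\rm cl}_M(D)-D$. We claim that $z$ is equal or parallel to $z_N$ in $M/X$. For $F_7$ this follows from the dual of Lemma 3.1(i). For $F_7^*$ it follows from Lemma 3.1(ii), because the plane spanned by $D_N$ does not contain $m$. So the circuit in $D\cup z$ contains $D_N$ for every $N$. By Bixby's theorem, it is $D\cup z$. As $M$ is simple, there is only one such element $z$. It equals $z_N$ for every $N$, so it is regular. $\qed$

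\bigskip
\noindent{\bf Lemma 3.3.} {\it If $D$ is a basis, then $M$ has the form in Theorem 1.6(iii). Conversely, in every matroid of that form, deleting an element of the displayed basis or contracting any other element gives a regular matroid.}
\bigskip

\noindent{\bf Proof.} Represent $M$ by $[\,I\mid A\,]$ with respect to $D$. Let $G$ be the bipartite graph on $D\cup C$ whose edges are the zero entries of $A$. Call an induced matching of three edges {\it special} if some other vertex has no neighbour in it. The Fano minors correspond to the special matchings together with one such vertex.

Consider a special matching $d_1c_1,d_2c_2,d_3c_3$ together with a row $d_0$ that has no neighbour in it. This gives $F_7^*$, with $m=d_1+d_2+d_3$. By Lemma 3.1, each row has at most one neighbour among the $c_i$, and the neighbourhood of each column in $\{d_0,\dots,d_3\}$ is $\emptyset$, $\{d_i\}$ or $\{d_0,d_i\}$ with $i\ge1$. Together with duality, this proves:

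\medskip
\noindent$(*)$ {\it No vertex has two neighbours in a special matching, and the vertices with no neighbour in it are pairwise non-adjacent.}
\medskip

Fix a special matching $a_1b_1,a_2b_2,a_3b_3$. Let $V_i$ be the set of vertices adjacent to $a_i$ or $b_i$, and let $V_0$ be the set of remaining vertices. Take any $w\in V_0$, and name the ends so that each $b_i$ is on the same side as $w$.

Suppose $u\in V_1$ is adjacent to $u'\in V_2$, where $u'$ is on the side of $w$. Then $a_1b_1,a_2u',a_3b_3$ is special, as $w$ shows, and $u$ has two neighbours in it. Next suppose $w$ is adjacent to $u\in V_1$ and to $u'\in V_2$. Then $uw,a_2b_2,a_3b_3$ is special, as $a_1$ shows, and $u'$ has two neighbours in it. Both contradict $(*)$. By symmetry, the three edges $a_ib_i$ lie in different components, and all other components are single vertices.

If the component of $a_1b_1$ had an induced matching of two edges, then adding $a_2b_2$ would give a special matching in which the adjacent vertices $a_3$ and $b_3$ have no neighbours. So each component has nested neighbourhoods. Putting the isolated vertices in the first block, we get $J-A=\Gamma_1\oplus\Gamma_2\oplus\Gamma_3$.

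For the converse, order the rows of each $\Gamma_i$ so that its columns are initial segments. Let these rows be the edges of a path from a common vertex to an end $\ell_i$. Add a vertex $h$, and let each column be an edge from $h$ to the end of its segment. A set of edges is a cycle of the matroid exactly when its set of vertices of odd degree is empty or is $\{h,\ell_1,\ell_2,\ell_3\}$.

Delete an edge $d$ of the first path, say. The graph falls into two pieces that meet only in $h$. One contains $\ell_1$, and the other contains $\ell_2$ and $\ell_3$. Add an edge $h\ell_1$ to the first and an edge $\ell_2\ell_3$ to the second. The deletion of $d$ from the matroid is the sum of these two graphic matroids along the added edge, so it is regular. The statement about contractions follows by transposing. $\qed$
\bigskip

We turn to the matroids $M(S)$. For $X\subseteq D$ and $Y\subseteq C$, the set $X\cup Y$ is a cycle of $M(S)$ exactly when $|Y|$ is even and the columns in $Y$ sum, modulo $2$, to the incidence vector of $X$ or of $D-X$. The cocycles have the transposed description, so $M(S)^*=M(S^T)$. Removing a row contracts it, and removing a column deletes it. Repeating a row or a column is a series or parallel extension.

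Two matrices are {\it equivalent} if they differ by permuting and complementing lines. Equivalent matrices give isomorphic matroids. Call $S$ {\it admissible} if, for every $k$, each $k\times k$ minor of the real matrix $J-2S$ is $0$ or $\pm2^{k-1}$. This property is preserved by equivalence and by transposition. It is a form of Truemper's complement total unimodularity, and part (i) of the next lemma is essentially his [16, 18].

\bigskip
\noindent{\bf Lemma 3.4.} {\it
\begin{enumerate}
\item[(i)] The matrix $S$ is admissible if and only if $M(S)\backslash d$ is regular for all $d\in D$, and if and only if $M(S)/c$ is regular for all $c\in C$.
\item[(ii)] The matroid $M(S)$ is regular if and only if $S$ is equivalent to a chain matrix.
\end{enumerate}}
\bigskip

\noindent{\bf Proof.} Fix $d$, and complement lines so that row $d$ and some column are zero. Let $A$ be obtained from $S$ by filling row $d$ with ones. Up to a parallel element, $[\,I\mid A\,]$ represents $M(S)\backslash d$. So this matroid is regular exactly when $A$ has a totally unimodular signing. In such a signing we can scale the columns to make row $d$ positive, and the $2\times2$ minors then force each row to have constant sign. So the condition is that $A$ itself is totally unimodular. Because of the unit column, it is enough to test minors that use row $d$. Such a minor of order $k$, multiplied by $\pm2^{k-1}$, is the corresponding minor of $J-2S$. Together with duality, this proves (i).

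If $S$ is a chain matrix, then $M(S)$ is graphic, with $D$ as a rim and the columns as spokes. Conversely, let $M(S)$ be regular, and keep the zero row and column. Any two rows are nested or disjoint, for otherwise they give an $F_7$-minor with the zero row. No three rows become non-empty and pairwise disjoint after complementing some of them, for these would give an $F_7^*$-minor with the zero row. So there are at most two distinct maximal non-empty rows, and the rows contained in each are nested. Complementing the non-empty rows of the second group, if there is one, gives a chain matrix. $\qed$
\bigskip

Say that a matrix {\it has two chains} if its rows can be divided into two nested families. The peeling argument in the next proof resembles the one used for permutations that can be drawn on an X; see [7].

\bigskip
\noindent{\bf Lemma 3.5.} {\it A matrix is equivalent to an octagonal matrix if and only if it is admissible and equivalent to a matrix with two chains. Moreover, $\Gamma\oplus B$ is admissible for every chain matrix $\Gamma$.}
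\bigskip

\noindent{\bf Proof.} In an octagonal matrix, rows with the same letter are nested, and rows whose letters differ by $4$ are disjoint. Complementing the rows with letters $4$ and $6$ gives two chains.

A square submatrix, of order $k$ say, is again octagonal. Let $d$ be its earliest row, and complement the columns that have a one in row $d$. These columns precede all the rows, so this just adds $4$ to their letters. Now row $d$ is zero, and we can complement other rows to get two chains. Fill row $d$ with ones to obtain $A$, which still has two chains. Subtracting consecutive rows within each chain turns $A$ into a submatrix of the incidence matrix of a bipartite graph. So $\det A\in\{0,\pm1\}$. The corresponding minor of $J-2S$ is $\pm2^{k-1}\det A$. Thus octagonal matrices are admissible.

Conversely, suppose $S$ is admissible and has two chains. Remove lines one at a time by the following rules, and record their letters in order.
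\begin{enumerate}
\item[(a)] Remove a row that is constant on the remaining columns. A row of the first chain gets letter $0$ if the constant is zero, and letter $4$ otherwise. A row of the second chain gets $2$ or $6$ in the same way.
\item[(b)] Remove a column that has constant values $\alpha$ and $\beta$ on the remaining rows of the two chains. It gets letter $1$, $3$, $5$ or $7$ according as $(\alpha,\beta)$ is $(1,1)$, $(0,1)$, $(0,0)$ or $(1,0)$.
\end{enumerate}
A constant on an empty set may be chosen freely. If all lines get removed, then complementing the rows with letters $4$ and $6$ turns $S$ into the octagonal matrix of the recorded word.

Suppose instead that the process stops, and restrict to the remaining lines. Let $v$ and $v'$ be the smallest and largest rows of a non-empty chain. As (a) fails, some column is one on this whole chain, and some column is zero on it. As (b) fails, both columns are non-constant on the other chain. So both are zero in its smallest row $h$ and one in its largest row $h'$. The same holds with the chains interchanged. Thus the rows $v,v',h,h'$ contain
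\[
\left[\begin{array}{cccc}1&0&0&0\\1&0&1&1\\0&0&1&0\\1&1&1&0\end{array}\right].
\]
The corresponding submatrix of $J-2S$ has orthogonal rows and determinant $\pm16$, a contradiction.

Finally, a chain matrix is the octagonal matrix of a word $w$ in the letters $1$ and $2$. Up to the order of its lines, $\Gamma\oplus B$ with one row of $B$ removed is the octagonal matrix of $7\,5\,6\,7\,5\,0\,4\,w$. The four rows of $J-2(\Gamma\oplus B)$ that come from $B$ are linearly dependent, so a minor that uses all four is zero. Hence $\Gamma\oplus B$ is admissible. $\qed$

\bigskip
\noindent{\bf Lemma 3.6.} {\it Every admissible matrix is equivalent to an octagonal matrix or to a matrix $\Gamma\oplus B'$, where $\Gamma$ is a chain matrix and $B'$ is obtained from $B$ by repeating lines.}
\bigskip

\noindent{\bf Proof.} Let $\mathcal O$ be the class of matrices equivalent to an octagonal one. Let $\mathcal B$ be the class of matrices equivalent to some $\Gamma\oplus B'$ in which $\Gamma$ contains both a zero and a one. Both classes are closed under repeating lines and under transposition. To transpose an octagonal matrix, reverse its word and add $1$ to each letter.

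Let $S$ be admissible. If $M(S)$ is regular, then $S\in\mathcal O$ by Lemma 3.4(ii). Otherwise Theorem 1.3 applies, by Lemma 3.4(i). So it suffices to check the two initial matroids, and to show that both classes are closed under $\Delta$-$Y$ exchange.

By Lemma 3.2(i), both initial matroids have the form $M(S)$. For $F_7$ the matrix has three rows. It has two chains once a row is made zero, so it lies in $\mathcal O$ by Lemma 3.5. For the other matroid, we may assume by duality that $M(S)\backslash z\cong R_{10}$. Represent $R_{10}$ by the vectors of weight three in $GF(2)^5$. It has no odd circuit, so the $5$-element circuit $D$ contains $z$. Hence $z$ has weight two or four, and so it lies in three triangles. Each of these has two elements in the cocircuit $C$. After complementing columns, the six columns therefore form three pairs, each differing only in row $z$. No two of the other four rows are equal or complementary, since $R_{10}$ is cosimple. So $S$ is equivalent to
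\[
S_0=\left[\begin{array}{cc|cc|cc}1&0&1&0&1&0\\0&0&0&0&0&0\\1&1&0&0&0&0\\0&0&1&1&0&0\\0&0&0&0&1&1\end{array}\right].
\]
Complementing the third row and the third and fifth columns gives $[\,1\ 0\,]\oplus B$, up to the order of the lines. So $S_0\in\mathcal B$. Note that $S_0$ is symmetric in its three pairs of columns.

A triangle $\{c,c',d\}$ corresponds to columns $c$ and $c'$ that differ only in row $d$, or agree only in row $d$. In the second case we first complement one of the columns. Now merge $c$ and $c'$ into one column $c^*$, and replace row $d$ by two copies $d_0$ and $d_1$, with entries $0$ and $1$ in column $c^*$. This is the $\Delta$-$Y$ exchange, because the pairwise sums of the triad $\{c^*,d_0,d_1\}$ take the places of $c$, $c'$ and $d$. It preserves admissibility. Indeed, a minor of $J-2S$ that uses at most one new row is an old minor. A minor that uses both is, by subtracting them, either zero or $\pm2$ times an old minor of order one less.

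Suppose $S\in\mathcal O$, and take it to have two chains. Any two columns are comparable on each chain. So if $c$ and $c'$ agree only in row $d$, then one of them is constant on both chains, and complementing it preserves the chains. We may thus assume that $c$ and $c'$ differ only in row $d$. Then $d_0\subset d_1$ can take the place of $d$ in its chain. By Lemma 3.5, the new matrix lies in $\mathcal O$.

Suppose $S=\Gamma\oplus B'\in\mathcal B$. Any two columns differ in $0$, $2$ or $4$ of the four rows of $B$. It follows that either $c$ and $c'$ are columns of $\Gamma$ that differ only in row $d$, or they are complementary columns of $B'$ and $d$ is the only row of $\Gamma$. In the first case the exchange replaces $\Gamma$ by another non-constant chain matrix. In the second case $S$ is equivalent to $S_0$ with repeated lines, and the symmetry of $S_0$ reduces this to the first case. $\qed$
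\bigskip

\noindent{\bf Proof of Theorem 1.6.} The non-regular matroids in (i), (ii) and (iii) are almost-regular by Lemmas 3.3, 3.4 and 3.5. Relaxing $D$ does not change $M(S)\backslash d$ or $M(S)/c$, which settles (iv). Case (v) is clear.

Conversely, let $M$ be $3$-connected and almost-regular. Suppose first that $M$ is binary. Choose a labelling that makes $|D|$ as close to $r(M)$ as possible. A regular element may be given either label. So, by Lemma 3.2(ii), $D$ is not both independent and non-spanning. Dually, it is not both dependent and spanning. Thus $D$ is a basis or, by Lemma 3.2(i), a circuit-hyperplane. In the first case Lemma 3.3 gives (iii). In the second case $M=M(S)$, where $S$ is admissible and has no two equal or complementary rows or columns. Lemma 3.6 gives (i) or (ii).

Now suppose $M$ is non-binary and (v) fails. By Theorem 1.2, $M$ is obtained by relaxing $D$ in some $M(S)$ with $|D|,|C|\ge3$. As $M$ is simple and cosimple, no two rows or columns of $S$ are equal or complementary. So, for each $d$, some $2\times2$ submatrix that avoids row $d$ has an odd number of ones. The corresponding minor of $M/d$ is $U_{2,4}$. Hence $M\backslash d=M(S)\backslash d$ is regular for every $d$. Lemmas 3.4 and 3.6 give (iv). $\qed$

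\section{\bf Applications of the Almost-Regular Theorem}

We first answer Problem 15.9.8 of [13] in the form in which it is posed.

\bigskip
\noindent{\bf Corollary 4.1.} {\it Suppose $M$ is $3$-connected and non-regular. Exactly one of $M\backslash e$ and $M/e$ is regular for every $e$ if and only if $M$ has one of the following forms from Theorem 1.6:
\begin{enumerate}
\item[(a)] form (i), where no matrix obtained by removing one line from $S$ is equivalent to a chain matrix;
\item[(b)] form (ii);
\item[(c)] form (iii), where each $\Gamma_i$ has a $2\times2$ submatrix with exactly three ones;
\item[(d)] form (iv) or (v), where $M$ is non-binary and is not $U_{2,4}$.
\end{enumerate}}
\bigskip

\noindent{\bf Proof.} We must decide which matroids in Theorem 1.6 have no regular element. Part (a) follows from Lemma 3.4(ii), and (d) follows from Theorem 1.5. In $\Gamma\oplus B$, a row of $\Gamma$ and two overlapping rows of $B$ give an $F_7$-minor on the columns of $B$. The transposed choice gives an $F_7^*$-minor. These two minors are disjoint, which proves (b).

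In form (iii), a special matching has one edge in each block. Suppose each block has the stated submatrix. After any one line is removed, its block still has an edge, and another block has an edge together with a vertex adjacent to neither end. So a Fano minor remains. If $\Gamma_i$ has no such submatrix, then its non-zero rows are all equal. As $M$ is cosimple, there is only one of them, and it lies in every Fano minor. $\qed$
\bigskip

\noindent{\bf Corollary 4.2.} {\it Every binary almost-regular matroid has branch-width at most four, and this bound is attained.}
\bigskip

\noindent{\bf Proof.} We may assume that the matroid is $3$-connected. We need a branch-decomposition in which every displayed set has $\lambda\le3$.

In form (i), let $X$ be an initial segment of the word and $Y$ its complement. Then $Y$ is spanned by $o$ and $D\cap Y$. Modulo the span of $D\cap X$, a column in $X$ depends only on its letter, and letters that differ by $4$ give the same vector. So $r(X)\le|D\cap X|+2$ and $\lambda(X)\le3$.

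In form (ii), order the lines of $\Gamma$ by its word in the letters $1$ and $2$. The same calculation applies to its initial segments. The rows of $B$ form a $4$-element cocycle, and the columns of $B$ form a $4$-element cycle. We attach these two sets as separate branches at the end.

In form (iii), list the three blocks in turn, each in the order of its word. For an initial segment $X$ with complement $Y$, the submatrices of $J-(\Gamma_1\oplus\Gamma_2\oplus\Gamma_3)$ on $(D\cap X)\times(C\cap Y)$ and on $(D\cap Y)\times(C\cap X)$ have ranks at most one and two. So $\lambda(X)\le3$.

The matroid $M(S_0)$ has an $R_{10}$-minor, and $R_{10}$ has branch-width four. $\qed$
\bigskip

A square matrix is {\it minimally non-totally unimodular} if it is not totally unimodular but all its proper submatrices are. Truemper related these matrices to admissible ones and constructed them recursively [16, 18]; see also [3]. The minimal matrices that are not admissible were determined in [4], and the corresponding matroids in [11]. Lemma 3.6 replaces Truemper's recursion by a formula.

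\bigskip
\noindent{\bf Corollary 4.3.} {\it Up to permuting and negating lines, the minimally non-totally unimodular matrices of order $n\ge2$ are exactly the matrices $2(J-2S)^{-1}$, where $S$ is an $n\times n$ octagonal matrix for which $J-2S$ is non-singular.}
\bigskip

\noindent{\bf Proof.} A minimally non-totally unimodular matrix $A$ of order at least two has determinant $\pm2$, and every entry of its inverse is $\pm\frac12$ [2, 18]. So $2A^{-1}=J-2S$ for a $\{0,1\}$-matrix $S$. By Jacobi's identity, a minor of $2A^{-1}$ of order $k$ is $\pm2^k/\det A$ times the complementary minor of $A$. Hence $S$ is admissible. Conversely, if $S$ is admissible and $J-2S$ is non-singular, the same identity shows that $2(J-2S)^{-1}$ has determinant $\pm2$ and has all its proper minors in $\{0,\pm1\}$. The rows of $J-2(\Gamma\oplus B')$ are always dependent, so the result follows from Lemmas 3.5 and 3.6. $\qed$

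\bigskip
\noindent{\bf References}
\bigskip

\begin{enumerate}
\item R. E. Bixby (1976). A strengthened form of Tutte's characterization of regular matroids. {\it Journal of Combinatorial Theory Series B} {\bf 20}, 216--221.

\item P. Camion (1965). Characterization of totally unimodular matrices. {\it Proceedings of the American Mathematical Society} {\bf 16}, 1068--1073.

\item P. Chervet, R. Grappe and M. Vall\'ee (2025). Totally equimodular matrices: decomposition and triangulation. arXiv:2504.05930.

\item S. Choi and M. Vall\'ee (2026). Complement minimally non-totally unimodular matrices. arXiv:2608.08334.

\item C. Chun, D. Chun, B. Clark, D. Mayhew, G. Whittle and S. H. M. van Zwam (2013). Computer-verification of the structure of some classes of fragile matroids. arXiv:1312.5175.

\item C. Chun, D. Chun, D. Mayhew and S. H. M. van Zwam (2015). Fan-extensions in fragile matroids. {\it Electronic Journal of Combinatorics} {\bf 22}(2), Paper 2.30.

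\item S. Elizalde (2011). The X-class and almost-increasing permutations. {\it Annals of Combinatorics} {\bf 15}, 51--68.

\item S. R. Kingan and M. Lemos (2002). Almost-graphic matroids. {\it Advances in Applied Mathematics} {\bf 28}, 438--477.

\item S. R. Kingan and M. Lemos (2011). Matroids with at least two regular elements. arXiv:1103.2959.

\item S. R. Kingan and M. Lemos (2012). Strong Splitter Theorem. arXiv:1201.4427.

\item D. Mayhew, B. Oporowski, J. Oxley and G. Whittle (2011). The excluded minors for the class of matroids that are binary or ternary. {\it European Journal of Combinatorics} {\bf 32}, 891--930.

\item J. G. Oxley (1990). A characterization of a class of non-binary matroids. {\it Journal of Combinatorial Theory Series B} {\bf 49}, 181--189.

\item J. G. Oxley (2011). {\it Matroid Theory}, second edition. Oxford University Press, New York. (First edition, 1992.)

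\item P. D. Seymour (1980). Decomposition of regular matroids. {\it Journal of Combinatorial Theory Series B} {\bf 28}, 305--359.

\item D. Slilaty (2007). Projective-planar signed graphs and tangled signed graphs. {\it Journal of Combinatorial Theory Series B} {\bf 97}, 693--717.

\item K. Truemper (1980). Complement total unimodularity. {\it Linear Algebra and its Applications} {\bf 30}, 77--92.

\item K. Truemper (1992). A decomposition theory for matroids. VI. Almost regular matroids. {\it Journal of Combinatorial Theory Series B} {\bf 55}, 235--301.

\item K. Truemper (1992). {\it Matroid Decomposition}. Academic Press, Boston.

\item T. Zaslavsky (1982). Signed graphs. {\it Discrete Applied Mathematics} {\bf 4}, 47--74.
\end{enumerate}

\end{document}
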